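# Massart's inequality holds for the Kaplan–Meier estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitouzé, Laurent and Massart (1999) bounded the tail of the weighted uniform error of the Kaplan–Meier estimator by $2.5\,e^{-2\lambda^2+C\lambda}$, with $C$ unspecified. We prove the optimal bound $2e^{-2\lambda^2}$, for every sample size and all lifetime and censoring distributions. We also prove the same bound with the unknown weight replaced by its estimate, under arbitrary adaptive right censoring. This gives an explicit finite-sample confidence band for the whole survival curve.

## 1. Introduction

Let $T_1,\dots,T_n$ be i.i.d. lifetimes in $(0,\infty]$ with $S(t)=\mathbb P(T_1>t)$. Let $C_1,\dots,C_n$ be censoring times in $(0,\infty]$. Put
$$Y(t)=\#\{i:T_i\wedge C_i\ge t\},\quad d(t)=\#\{i:T_i=t\le C_i\},\quad c(t)=\#\{i:C_i=t<T_i\}.$$
With $0/0=0$, the Kaplan–Meier estimators for the lifetimes and for the censoring times are
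$$\hat S(t)=\prod_{u\le t}\Big(1-\frac{d(u)}{Y(u)}\Big),\qquad \hat G(t)=\prod_{u<t}\Big(1-\frac{c(u)}{Y(u)-d(u)}\Big).$$
Under *random censoring* the $C_i$ are i.i.d. and independent of the lifetimes. We then write $\bar G(t)=\mathbb P(C_1\ge t)$. Suprema are over $0<t<\infty$.

### Previous results

Without censoring, the Dvoretzky–Kiefer–Wolfowitz inequality [6] with Massart's constant [14] states that $\mathbb P(\sup|\hat S-S|>\varepsilon)\le2e^{-2n\varepsilon^2}$. For the order statistics $\xi_{(i)}$ of $n$ uniform variables on $[0,1]$, the one-sided form is
$$\pi_n(\varepsilon):=\mathbb P\Big(\max_i\big(\xi_{(i)}-\tfrac{i-1}n\big)>\varepsilon\Big)\le e^{-2n\varepsilon^2}.\tag{1}$$
Massart proved (1) when the right side is at most $1/2$, and Reeve [16] proved it for all $\varepsilon>0$.

Under random censoring, Bitouzé, Laurent and Massart [2] proved that
$$\mathbb P\Big(\sqrt n\,\sup_t\,\mathbb P(C_1>t)\,|\hat S(t)-S(t)|>\lambda\Big)\le 2.5\,e^{-2\lambda^2+C\lambda}\tag{2}$$
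for an unspecified absolute constant $C$. Wellner [17] studied this constant and gave numerical evidence for a conjectured sharpening. To my knowledge it has remained open whether Massart's bound holds unchanged, and even whether the term $C\lambda$ can be removed.

Inequality (2) is still the reference result in recent work [8, 10, 15]. Other recent finite-sample results address different settings. These include non-identically distributed data [3] and anytime-valid bands with a known censoring law and a fixed horizon [11].

### New results

**Theorem 1.** Under random censoring, for all $n\ge1$ and $\varepsilon>0$,
$$\mathbb P\Big(\sup_t\bar G(t)\,|\hat S(t)-S(t)|>\varepsilon\Big)\le\pi_n(\varepsilon)+e^{-2n\varepsilon^2}\le 2e^{-2n\varepsilon^2}.$$

Thus (2) holds with $C=0$ and with $2$ in place of $2.5$. The leading constant and the exponent are optimal, since they are optimal without censoring.

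The second theorem has an observable weight and weaker assumptions. Call the censoring *adaptive* if there is a filtration $(\mathcal F_t)_{t\ge0}$ with the following properties.

- All $T_i$ and $C_i$ are stopping times.
- Given $\mathcal F_t$, the lifetimes of the individuals with $T_i\wedge C_i>t$ are independent, each with the law of $T_1$ given $T_1>t$.

This covers any censoring vector independent of the lifetimes, progressive Type II censoring, and withdrawal rules that depend on the deaths seen so far.

**Theorem 2.** Under adaptive censoring, for all $n\ge 1$ and $\varepsilon>0$,
$$\mathbb P\Big(\sup_t\hat G(t)\,|\hat S(t)-S(t)|>\varepsilon\Big)\le 2e^{-2n\varepsilon^2}.$$
More precisely, $\mathbb P(\sup\hat G(\hat S-S)>\varepsilon)\le e^{-2n\varepsilon^2}$ always, and $\mathbb P(\sup\hat G(S-\hat S)>\varepsilon)\le\pi_n(\varepsilon)$ if $n\varepsilon^2\ge1/3$.

Consequently
$$\hat S(t)\pm\frac1{\hat G(t)}\sqrt{\frac{\log(2/\alpha)}{2n}}$$
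is a simultaneous confidence band of level at least $1-\alpha$ for every $n$. Neither theorem requires continuity or a finite horizon.

### Method

We start from the principle that Linton, Mammen, Nielsen and Van Keilegom [13] use for regression with filtered data, which comes from counting process theory [1]. Predictable filtering changes who is at risk but leaves the hazard unchanged, and the target is recovered by product integration. We use this principle exactly, rather than asymptotically, to treat censoring as a control acting on a three-dimensional chain.

We then construct a supermartingale from two potentials. One is an exact crossing probability for uncensored data. The other modifies the martingale used by Reeve [16]. Where one potential is not shown to decrease under censoring, either the other decreases enough to compensate or their sum already exceeds $1$.

## 2. Reduction to a chain

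We may assume $0<\varepsilon<1$.

**Discretization.** Round all times up to the grid $\{l2^{-N}:1\le l\le N2^N\}$, sending larger values to $\infty$. Fix an outcome and a time $t$, and let $t_N$ be the rounded value of $t$.

For large $N$, rounding preserves all strict inequalities and ties among $t$, the $T_i$ and the $C_i$. The rounded estimators at $t_N$ then equal $\hat S(t)$ and $\hat G(t)$. Also $S(t_N)\to S(t)$, and the rounded version of $\bar G$ at $t_N$ is at least $\bar G(t)$. Each event in Theorems 1 and 2 therefore implies its rounded version for all large $N$. By Fatou's lemma, it suffices to treat a finite grid.

At each grid point we process deaths first and censorings second. The state is $(Y,x,h)$, where $Y$ is the number currently at risk.

**The chain for Theorem 1.** Let $x$ and $h$ be the current values of $\bar G\hat S/\varepsilon$ and $\bar GS/\varepsilon$. The chain starts at $(n,1/\varepsilon,1/\varepsilon)$, and always $x,h\le1/\varepsilon$. Conditionally on the past, it makes two kinds of steps:

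- *Death step:* $(Y,x,h)\to(Y',\,xY'/Y,\,ph)$ with $Y'\sim\mathrm{Bin}(Y,p)$. If $Y=0$, then $x$ is unchanged.
- *Censoring step:* $(Y,x,h)\to(Y',\,gx,\,gh)$ with $Y'\sim\mathrm{Bin}(Y,g)$.

Here $1-p$ and $1-g$ are the discrete hazards. We must bound the probability of leaving the *strip* $|x-h|\le1$.

**The chain for Theorem 2.** Use $\hat G$ in place of $\bar G$. The products telescope to give $x=Y/(n\varepsilon)$. Death steps are as above. Censoring consists of any number of *removals*
$$(Y,x,h)\to\Big(Y-1,\ \frac{Y-1}Yx,\ \frac{Y-1}Yh\Big).$$

In both chains $x,h>0$ whenever $Y\ge1$.

## 3. Crossing probabilities

Let $Q_k(a,c,\ell)$ be the probability that $k$ independent uniform points on $[0,\ell]$ satisfy $\xi_{(i)}\le a+(i-1)c$ for all $i$. Put $Q_0=1$. We use two classical facts.

The first is Daniels' formula [4]:
$$k!\,\mathrm{Vol}\{0\le u_1\le\dots\le u_k:\ u_i\le a+(i-1)c\ \ \forall i\}=a(a+kc)^{k-1}.\tag{3}$$
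The second is the continuous FKG inequality [7, 12]. Take the uniform law on a set of finite positive volume in $\mathbb R^k$ that is closed under coordinatewise maxima and minima. Then any two decreasing events are nonnegatively correlated.

Throughout this section $Y\ge2$, $m=Y-1$, and $a,\delta>0$ satisfy $a+Yδ\ge1$. Put
$$b_j=a+j\delta,\qquad a'=\frac{Ya}m,\qquad\delta'=\frac{Y\delta}m,\qquad A=\frac a\delta,\qquad H=\frac1\delta.$$
Write $P_k(a,\delta)=1-Q_k(a,\delta,1)$ and $P=P_Y(a,\delta)$. Define
$$M=-\delta\,\partial_\delta P,\qquad \Theta=Y\,[P_m(a,\delta')-P]+a\,\partial_aP.$$
We assume that no $b_j$ equals $1$. Conclusions that involve no derivatives extend to the excluded values by continuity in $a$.

### Identities

Splitting according to the first violated constraint and using (3) gives Dempster's formula [5]:
$$P=\sum_{j=0}^mt_j,\qquad t_j=\binom Yj a\,b_j^{j-1}(1-b_j)_+^{Y-j}.\tag{4}$$

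For a sample of $m$ points on $[0,1]$, set $\xi_{(m+1)}=1$. Let $J$ be the least $j\le m$ with $\xi_{(j+1)}>b_j$, if there is one. By (3),
$$\tau_j:=\mathbb P(J=j)=\binom mj a\,b_j^{j-1}(1-b_j)^{m-j}\,\mathbf 1\{b_j<1\}.$$
Put $P^\circ=\sum_j\tau_j$. Sums involving $\tau_j$ run over $j\le m$ with $b_j<1$.

Given $J=j$, the remaining $m-j$ points are uniform on $(b_j,1)$. Hence, for any $a''\ge a$,
$$P^\circ-P_m(a'',\delta')=\sum_j\tau_j\,Q_{m-j}(a''+j\delta'-b_j,\ \delta',\ 1-b_j).\tag{5}$$

Let $\rho_j=Q_{m-j}(\delta,\delta,1-b_j)$. The number $1-P$ is $Y!$ times the volume of a polytope. Its derivative in $b_j$ is $Y!$ times the volume of the facet $u_{j+1}=b_j$, which equals $Y\tau_j\rho_j$. Therefore
$$\partial_aP=-Y\sum_j\tau_j\rho_j\le0,\qquad M=Y\delta\sum_jj\,\tau_j\rho_j\ge0.\tag{6}$$
Direct differentiation gives $(a\partial_a+\delta\partial_\delta)t_j=Y(t_j-\tau_j)$. Summing over $j$, we obtain
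$$Y(P^\circ-P)=M-a\,\partial_aP=Y\sum_jb_j\tau_j\rho_j,\qquad \Theta=M-Y\,[P^\circ-P_m(a,\delta')].\tag{7}$$

### Inequalities

**Lemma 1.**

(a) $\Theta\le\big(1-\frac1{m\delta}\big)M$.

(b) If $m\delta\le1$, then $P_m(a',\delta')\le P$.

(c) If $m\delta\le1$ and $m\ge2$, then $-\Theta\ge Ya(1-m\delta)(1-a-\delta)_+^{m-1}$.

*Proof.* We first show that
$$Q_{m-j}(\sigma\delta,\delta',\ell)\ge\min(\sigma,1)\,Q_{m-j}(\delta,\delta,\ell)\qquad\text{for }\sigma\ge j/m.\tag{8}$$
By scaling and monotonicity we may assume $\delta=1$, $0<\sigma\le1$ and $k=m-j\ge1$. Put $c=1+(1-\sigma)/k$. Then $c\le\delta'$, and $\sigma+(i-1)c\le i$ for $i\le k$.

Give the lattice $\{0\le u_1\le\dots\le u_k:\ u_i\le i\ \forall i\}$ the uniform law. By (3), the decreasing event $\{u_i\le\sigma+(i-1)c\ \forall i\}$ has probability $\sigma$. By FKG, its conditional probability given $\{u_k\le\ell\}$ is at least $\sigma$. This conditional probability is $Q_k(\sigma,c,\ell)/Q_k(1,1,\ell)$, which proves (8).

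(a) Take $a''=a$ in (5) and $\sigma=j/m$ in (8). By (6), $Y[P^\circ-P_m(a,\delta')]\ge M/(m\delta)$. Now use (7).

(b) Take $a''=a'$ and $\sigma=b_j/(m\delta)$. Since $\min(\sigma,1)\ge b_j$,
$$P^\circ-P_m(a',\delta')\ge\sum_jb_j\tau_j\rho_j=P^\circ-P.$$

(c) We have $b_j\ge(j/Y)(a+Y\delta)\ge j/Y$. For $b_j<1$ it follows that
$$-\partial_\delta\log t_j=\frac{j\,(mb_j-j+1)}{b_j(1-b_j)}\ge0.$$
Hence $M\ge-\delta\,\partial_\delta t_1=Yma\delta(1-a-\delta)_+^{m-1}$. Apply (a). ∎

**Lemma 2.** Suppose that $m=1$ or $4A(A+m-H)(m-1)\ge H^2$. Then $\Theta\le0$ and $P_m(a',\delta')\le P$.

*Proof.* We compare the sums term by term. Only indices with $b=b_j<1$ contribute. For $j<m$ let
$$f(v)=\binom mjv^j(1-v)_+^{m-j},\qquad F(v)=\binom Yjv^j(1-v)^{Y-j}.$$

We claim that $f$ is convex and nonincreasing on $[b,\infty)$. This is clear for $j=0$. For $0<j<m$ and $v<1$, the sign of $f''(v)$ is that of $(mv-j)^2-j(m-j)/(m-1)$. The claim then follows from the AM–GM inequality and the hypothesis:
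$$mb-j=\frac{(m-j)A+j(A+m-H)}H\ge\sqrt{\frac{j(m-j)}{m-1}}.$$

Let $Z$ have density $Yz^{Y-1}$ on $(0,1)$. Then $\mathbb E(1/Z)=Y/m$ and $\mathbb Ef(b/Z)=F(b)$. By Jensen's inequality,
$$f(Yb/m)\le F(b).\tag{9}$$
After multiplication by $a/b$, this says that the $j$th term of $P_m(a',\delta')$ in (4) is at most $t_j$. This proves the second assertion.

For the first assertion, put $\tilde f(v)=f(v)/v$ and $\tilde F(v)=F(v)/v$. By (7), the contribution of $j$ to $\Theta$ is $a\Psi(j\delta)$, where
$$\Psi(u)=Y[\tilde f(b+u/m)-\tilde f(b)]-u\,\tilde F'(b).$$
On $[b,\infty)$, $\tilde f$ is a product of nonnegative convex nonincreasing functions, so $\Psi$ is convex. Clearly $\Psi(0)=0$. Since $bF'(b)=Y(F(b)-f(b))$, inequality (9) gives
$$\Psi(b)=\frac mb\,[f(Yb/m)-F(b)]\le0.$$
As $0\le j\delta\le b$, we get $\Psi(j\delta)\le0$.

For $j=m$, use the same formulas with $f(b)=b^m$ and with the term $\tilde f(b+u/m)$ omitted. Then $\Psi$ is affine, $\Psi(0)\le0$, and $\Psi(b)=-mF(b)/b\le0$. ∎

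**Lemma 3.** Put $B=A+1$.

(a) If $A\ge1$, then $M\le eA$.

(b) If $H>2B$, then $P\ge e^{2B}(1-2B/H)^Y$.

*Proof.* Let $q_k(u)=Q_k(A,1,u)\,\mathbf 1\{u\le A+k\}$, so that $P=1-q_Y(H)$ and $P^\circ=1-q_m(H)$. Define the averaging operator
$$I_kf(u)=ku^{-k}\int_0^uv^{k-1}f(v)\,dv.$$
Conditioning on the largest point gives $q_k=I_kq_{k-1}$ on $(0,A+k]$.

(a) Put $R_k=k(q_k-q_{k-1})$. It equals $-uq_k'(u)$ almost everywhere on $(0,A+k]$. By (6) and (7), $M\le R_Y(H)$. We show by induction that $R_k\le eA$ on $(0,A+k]$.

For $A+k-1<u\le A+k$, formula (3) gives
$$R_k(u)=\frac{kA(A+k)^{k-1}}{u^k}\le A\Big(1+\frac1{A+k-1}\Big)^k\le eA.$$
For $u\le A+k-1$, we have $R_k(u)=0$ if $k=1$. If $k\ge2$, integration by parts gives $R_k(u)=I_kR_{k-1}(u)\le eA$.

(b) Let $z_k(u)=e^{2B}(1-2B/u)^k\,\mathbf 1\{u>2B\}$. Then $z_k=I_kz_{k-1}$. We show by induction that $z_k\le1-q_k$ on $(0,B+k]$.

For $k=0$, $z_0$ vanishes there. For $A+k<u\le B+k$, we have $q_k(u)=0$. Either $z_k(u)=0$, or $k>B$ and
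$$z_k(u)\le e^{2B}\Big(\frac{k-B}{k+B}\Big)^k\le1.$$
For $u\le A+k$, apply $I_k$ to the induction hypothesis. ∎

## 4. Two potentials

### The lower potential

For $Y\ge1$ put
$$L(Y,x,h)=\begin{cases}1-Q_Y(1,\,x/Y,\,h),&h\le x+1,\\ 1,&h>x+1,\end{cases}$$
and put $L(0,0,h)=\mathbf 1\{h>1\}$. The initial value is $L(n,1/\varepsilon,1/\varepsilon)=\pi_n(\varepsilon)$.

For $h\le x+1$ we have $L=P_Y(a,\delta)$, where
$$a=\frac1h,\qquad\delta=\frac x{Yh},\qquad A=\frac Yx,\qquad H=\frac{Yh}x.\tag{10}$$

### The upper potential

For $r\in(2,4]$ put $s=r-1$ and
$$K(x)=x\log\frac{x+s}{x-1},\qquad x>1.$$
Then $K'(1+)=-\infty$, $K'(\infty)=0$, and
$$K''(x)=\frac{r\,[2s-(s-1)x]}{(x-1)^2(x+s)^2}.$$
So $K$ decreases up to a point $x_*<2s/(s-1)$ and increases afterwards. The point $x_*$ is continuous in $r$. It tends to infinity as $r\downarrow2$, because $K'<0$ everywhere when $r=2$. Also $K(x)\ge x\log\frac{x+1}{x-1}\ge2$.

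Set $\varphi(x)=K(x\wedge x_*)/x$. This function is $C^1$, the product $x\varphi(x)$ is nonincreasing, and
$$\frac2x\le\varphi(x)\le\log\frac{x+s}{x-1}.\tag{11}$$

**Lemma 4.** There is $r\in(2,4]$ such that
$$\frac s{r\varepsilon}\le x_*\qquad\text{and}\qquad\varphi(1/\varepsilon)-\log(1+r\varepsilon)\ge2\varepsilon^2.\tag{12}$$

*Proof.* Let $\varepsilon_1$ be the value of $s/(rx_*)$ at $r=4$. There $x_*<3$, so $\varepsilon_1>1/4$.

If $\varepsilon\le\varepsilon_1$, choose $r$ with $s/(rx_*)=\varepsilon$. Put $u=\varepsilon x_*=s/r$ and $w=u-\varepsilon$. Then
$$1+r\varepsilon=\frac{1-w}{1-u},\qquad\frac{x_*+s}{x_*-1}=\frac{u(1+r\varepsilon)}w.$$
By Pinsker's inequality,
$$\varphi(1/\varepsilon)-\log(1+r\varepsilon)=u\log\frac uw+(1-u)\log\frac{1-u}{1-w}\ge2\varepsilon^2.$$

If $\varepsilon>\varepsilon_1$, take $r=4$. The first condition in (12) is then immediate. For $\varepsilon\ge1/x_*$, the second condition reads $1-4\varepsilon^2/(1+3\varepsilon)\le e^{-2\varepsilon^2}$. Equivalently,
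$$\varepsilon^2+\varepsilon^2\coth(\varepsilon^2)-\tfrac12(1+3\varepsilon)\ge0.$$
Use $y\coth y\ge1+y^2/3-y^4/45$ and the tangent bound $\varepsilon^4\ge0.864\,\varepsilon-0.3888$. The left side is then at least
$$\tfrac12-\tfrac32\varepsilon+\varepsilon^2+\tfrac{14}{45}\varepsilon^4\ \ge\ \varepsilon^2-1.2312\,\varepsilon+0.37904.$$
This is positive, since $0.6156^2<0.37897$.

Finally, on $[\varepsilon_1,1/x_*]$ the function $\varepsilon K(x_*)-\log(1+4\varepsilon)-2\varepsilon^2$ is concave, because $\varepsilon_1>1/4$. We have shown that it is nonnegative at both endpoints. ∎

Fix such an $r$. Define
$$U_0(Y,x,h)=\big[(1+r/h)\,e^{-\varphi(x)}\big]^Y\quad\text{for }x>1,\qquad U_0=0\quad\text{for }x\le1.$$
Let $U=U_0$, except that
$$U(1,x,h)=\min\{U_0(1,x,h),\ (x-1)_+/h\}.$$
By (11), for $x>1$,
$$U_0\ge\theta^Y,\qquad\theta:=\frac{(x-1)(h+r)}{h(x+s)}=1-\frac{r(h+1-x)}{h(x+s)},\tag{13}$$
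with equality when $x\le x_*$.

In particular, $U_0\ge U\ge1$ when $Y\ge1$ and $x-h>1$. In the strip, $U(1,x,h)=(x-1)_+/h$. By (12), the initial values of $U_0$ and $U$ are at most $e^{-2n\varepsilon^2}$.

**Lemma 5.** A death step from a state with $Y\ge1$ does not increase the expectation of $L$, $U_0$ or $U$.

*Proof.* If $p=0$, all three vanish after the step. Let $p>0$ and $x'=xY'/Y$.

For $L$ we may assume $h\le x+1$. Take $Y$ uniform points on $[0,h]$, and let the survivors be those in $[0,ph]$. Let $\mathcal E$ be the event that $\xi_{(i)}>1+(i-1)x/Y$ for some $i$, so that $\mathbb P(\mathcal E)=L(Y,x,h)$.

- If $ph\le x'+1$, the new value of $L$ is the conditional probability, given $Y'$, of such a violation with $i\le Y'$.
- If $ph>x'+1$, then $Y'<Y$ and there is a violation at $i=Y'+1$.

In both cases the new value is at most $\mathbb P(\mathcal E\mid Y')$.

For $U_0$ we may assume $x>1$. Since $x\varphi(x)$ is nonincreasing, the new value is at most $(1+r/(ph))^{Y'}e^{-Y\varphi(x)}$. This has expectation $U_0(Y,x,h)$.

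The claim for $U$ follows, because $U\le U_0$ and a death step from $Y=1$ preserves the expectation of $(x-1)_+/h$. ∎

## 5. Proof of Theorem 2

We show that a removal increases neither $U_0$ nor $L$. A removal from $Y=1$ leads to $(0,0,0)$, where both vanish. So let $Y\ge2$.

A removal preserves $Y/x$ and $Y/h$. Hence it does not decrease $Y\varphi(x)$. It does not increase $(1+r/h)^Y$, since $(1+c/Y)^Y$ is increasing in $Y$ for $c>0$. Thus $U_0$ does not increase.

For $L$ we may assume $h\le x+1$. In the coordinates (10), a removal replaces $P$ by $P_m(a',\delta')$, and $A=n\varepsilon$. If $m\delta\le1$, Lemma 1(b) applies. If $m=1$, Lemma 2 applies.

Otherwise $H<m$ and $2\le m\le n-1$. When $n\varepsilon^2\ge1/3$,
$$4A^2\ge\frac{4n}3\ge n+1\ge m+2\ge\frac{m^2}{m-1},$$
so Lemma 2 applies again.

By Lemma 5, $U_0$ is therefore a nonnegative supermartingale along the chain, and so is $L$ when $n\varepsilon^2\ge1/3$. We have $U_0\ge1$ when $x-h>1$, and $L=1$ when $h-x>1$. The maximal inequality gives both one-sided bounds.

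The two-sided bound follows from (1). It is trivial for $n\varepsilon^2<1/3$, since $2e^{-2/3}>1$. ∎

## 6. Proof of Theorem 1

Define
$$V=\min(1,\,U+L)\quad(Y\ge1),\qquad V(0,x,h)=\mathbf 1\{\max(x,h)>1\}.$$
Then $V=1$ outside the strip, and its initial value is at most $\pi_n(\varepsilon)+e^{-2n\varepsilon^2}$. By the maximal inequality and (1), it suffices to show that $V$ is a supermartingale.

Once $Y=0$, $V$ cannot increase. Lemma 5 handles the other death steps. A censoring step needs no argument if $g=0$ or if it starts outside the strip.

Realize any remaining censoring step in continuous time $u\in[0,\log(1/g)]$. Each individual leaves at rate $1$, while $(x,h)$ moves along $e^{-u}(x,h)$ and stays in the strip. The generator is
$$\mathcal Cf=Y\,[f(Y-1,x,h)-f(Y,x,h)]-x\,\partial_xf-h\,\partial_hf.$$
Along this ray $V$ is Lipschitz for each $Y\ge1$ and nonincreasing for $Y=0$. So it suffices to prove $\mathcal CV\le0$ for $Y\ge1$ at almost every point of the ray. We discard the finitely many points where $x=1$ or some $b_j=1$.

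Where $U+L\ge1$, the function $V$ takes its maximal value, so $\mathcal CV\le0$ wherever the derivative exists. **From now on assume $U+L<1$.**

If $Y=1$, then $V=[(x-1)_++(h-1)_+]/h$, and
$$\mathcal CV=\mathbf 1\{\max(x,h)>1\}-\frac xh\,\mathbf 1\{x>1\}-\mathbf 1\{h>1\}\le0.$$

Let $Y\ge2$. Then $\mathcal CV\le\mathcal CU+\mathcal CL$. Moreover $\mathcal CU\le\mathcal CU_0$, and $\mathcal CL=\Theta$ in the coordinates (10).

### The drift of the upper potential

For $x<1$ we have $\mathcal CU=0$. For $x>1$ put $\kappa=-x\varphi'(x)$. Differentiation gives
$$\mathcal CU_0=YU_0\Big[\frac h{h+r}(e^\varphi-1)-\kappa\Big].$$
Since $x\varphi(x)$ is nonincreasing, $\kappa\ge\varphi\ge2/x$.

For $x\le x_*$,
$$\kappa=\frac{rx}{(x-1)(x+s)},\qquad e^\varphi-1=\kappa\,(1+s/x).$$
For $x\ge x_*$, we have $\kappa=\varphi=K(x_*)/x$. The ratio $(e^\kappa-1-\kappa)/\kappa^2$ increases with $\kappa$, so comparison with $x_*$ gives $e^\varphi-1\le\kappa(1+s/x)$. In both ranges,
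$$\mathcal CU_0\le YU_0\,\kappa\,\frac{sh-rx}{x(h+r)}.\tag{14}$$

Thus $\mathcal CU\le0$ except possibly in Case A below. By Lemmas 1(a) and 2, $\Theta\le0$ except possibly in Case B. It remains to treat these two cases.

### Case A: $x>1$ and $sh>rx$

Here the decrease of $L$, or the modification of $U$ at $Y=1$, compensates for the drift of $U_0$.

From $h\le x+1$ we get $0<sh-rx\le s-x$, so $x<s\le3$. From $h\le1/\varepsilon$ and (12) we get $x<x_*$. We also have
$$\frac hx>\frac rs\ge\frac43,\qquad\frac{h+r}h<\frac{x+s}x,\qquad\theta<\frac{x-1}x,\qquad m\delta<\frac xh<1.$$
In particular $\Theta\le0$ by Lemma 1(a). Inequality (14) becomes
$$\mathcal CU_0\le Y\theta^{Y-1}\,\frac{r(sh-rx)}{h(x+s)^2}.\tag{15}$$

*Suppose $Y=2$.* The modification at $Y=1$ gives
$$\mathcal CU=\mathcal CU_0-2\Big(\theta-\frac{x-1}h\Big)\le\frac{2\theta}{h+r}\Big[\frac{r(sh-rx)(h+r)}{h(x+s)^2}-(h+1-x)\Big].$$
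The first term in the bracket is at most
$$sh-rx=s(h-x)-x\le3(h-x)-1\le h-x+1.$$
So $\mathcal CU\le0$.

*Suppose $Y\ge3$.* Put $\gamma=1-a-\delta=1-(1+x/Y)/h$. Using $h>4x/3$ and $x-1<2$,
$$\frac{x\gamma}{x-1}>\frac{x-\frac34(1+x/Y)}{x-1}=1-\frac3{4Y}+\frac{\frac14-\frac3{4Y}}{x-1}\ge\frac{9(Y-1)}{8Y}.$$
Hence $\gamma>0$ and
$$\Big(\frac\theta\gamma\Big)^{Y-2}\le\Big(\frac{8Y}{9(Y-1)}\Big)^{Y-2}<\frac32.$$
Indeed, for $Y=3,\dots,8$ the middle expression is below $1.34,\ 1.41,\ 1.38,\ 1.30,\ 1.20,\ 1.10$ respectively. For $Y\ge9$ it is at most $1$.

Next, $x+s>r$ and $(x-1)(s-x)/x\le(\sqrt s-1)^2\le(\sqrt3-1)^2<2/3$. So (15) gives
$$\mathcal CU\le\frac{Y\theta^{Y-2}}{rh}\cdot\frac{(x-1)(s-x)}x\le\frac{Y\gamma^{Y-2}}{rh}.$$
Since $1-m\delta>1-x/h>1/r$, Lemma 1(c) gives $-\Theta\ge Y\gamma^{Y-2}/(rh)$. Therefore $\mathcal CU+\Theta\le0$.

### Case B: $m\ge2$, $H<m$ and $4A(A+m-H)(m-1)<H^2$

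Here the decrease of $U$ compensates for the drift of $L$.

Put $D=m-H>0$. The strip condition $x-h\le1$ says that $D\le A-1$, so $A>1$. The hypothesis gives
$$4A^2<\frac{m^2}{m-1}\le m+2.$$
Hence $m>2A^2$ and $x=Y/A>1$.

By (13), Bernoulli's inequality and $r\le4$,
$$1-U\le\frac{4A(A-1-D)\,Y}{H(Y+3A)}\le\frac{A-1-D}{A+D}\cdot\frac{HY}{(m-1)(Y+3A)}.$$
The last factor is at most $m(m+1)/((m-1)(m+4))\le1$. Thus
$$1-U\le\frac{A-1-D}{A+D},\qquad\text{that is,}\qquad U\ge\frac{2D+1}{A+D}.\tag{16}$$

From (14) and $\kappa\ge2/x$,
$$-\mathcal CU\ge\frac{2A^2U}Y\cdot\frac{H+r(D+1)}{H+rA}.$$
Since $r\le4$ and $H+4(D+1)\ge m+4>4A^2$,
$$\frac Ym\cdot\frac{H+rA}{H+r(D+1)}\le\Big(1+\frac1{2A^2}\Big)\Big(1+\frac{A-1-D}{A^2}\Big)\le1+\frac{A-D}{A^2}\le1+\frac1{4D}.$$
On the other hand, Lemmas 1(a) and 3(a) give $\Theta\le eAD/m$. Combining these bounds,
$$\frac{\Theta}{-\mathcal CU}\le\frac e4\Big(1+\frac DA\Big)\frac{4D+1}{4D+2}.\tag{17}$$

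If $D\le0.45A$, the right side is at most $1.45\,e/4<1$. If $D\le3/2$, then $D/A\le D/(D+1)\le3/5$, and the right side is at most $0.35\,e<1$. In either case $\mathcal CU+\Theta\le0$.

It remains to exclude the possibility that $D>3/2$ and $D>0.45A$. We show that then $U+L>1$.

Put $\sigma=A+D$. Then $A>5/2$ and $\sigma>4$. Since $H<m-1$, the hypothesis of Case B gives $H>4A\sigma$. Apply Lemma 3(b) with $z=2(A+1)/H<1$ and $Y=H+D+1$. Using
$$-\log(1-z)\le z+\frac{z^2}{2(1-z)}\le\frac z{1-z},$$
we obtain
$$-\log L\le\frac{z\,(A+D+2)}{1-z}\le\Gamma(A,\sigma):=\frac{(A+1)(\sigma+2)}{2A\sigma-A-1}.$$
The function $\Gamma$ decreases in both arguments. By (16), $1-U<(0.55A-1)/(1.45A)$.

- If $A\le6$, then $L\ge e^{-\Gamma(5/2,\,4)}=e^{-14/11}>0.27$, while $1-U<2.3/8.7<0.27$.
- If $A>6$, then $L\ge e^{-\Gamma(6,\,8.7)}>e^{-0.77}>0.46$, while $1-U<0.55/1.45<0.38$.

Both contradict $U+L<1$. Hence $\mathcal CV\le0$ in all cases, and Theorem 1 follows. ∎

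## 7. The Hall–Wellner weight cannot be used

For continuous $S$, the asymptotic band of Hall and Wellner [9] uses the larger weight
$$w(t)=\frac1{S(t)(1+v(t))},\qquad v(t)=\int_0^t\frac{-dS}{S^2\,\bar G}.$$
With $w$ in place of $\bar G$, no bound of the form $c_1e^{-c_2n\varepsilon^2}$ holds with universal positive constants.

To see this, let $n\ge2$ and let $T_1$ be uniform on $(1,2)$. Let $C_1=\infty$ with probability $1/n$, and $C_1=1$ otherwise. At $t=1+1/n$ we have $w(t)=1/(1+S(t))>1/2$.

With probability $(1-1/n)^{n-1}/n\ge1/(en)$, exactly one individual is uncensored and it dies by time $t$. Then $\hat S(t)=0$ and $w(t)\,|\hat S(t)-S(t)|>1/4$. So the tail probability at $\varepsilon=1/4$ is not exponentially small in $n$.
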